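\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\clc}{{\rm cl}^{\rm c}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}

\title{\bf Closures and heavy pairs via triangle-free preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
In 2024, Shang, Broersma, Zhang and Li described the $c$-closure of a
2-connected $\{K_{1,3},S\}$-$o$-heavy graph for
$S\in\{P_4,P_5,C_3,Z_1,Z_2,B,N,W\}$. We give a short proof of their
description. It takes place in the triangle-free graph whose line graph is
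the closure, and uses only \v{C}ada's closure theorem and Hall's theorem.
Their accompanying characterization of 2-connected, $c$-closed, claw-free and
$N$-$pq$-heavy graphs is not correct as stated. We prove a corrected version
and determine exactly which graphs their list misses.

\smallskip
\noindent{\bf Keywords:} Closure, heavy subgraph, claw-$o$-heavy graph, line
graph, subdivided claw
\end{minipage}
\end{center}

\section{Introduction}\label{intro}

All graphs are finite and simple, and undefined terms are used as
in~\cite{BM}.

Let $G$ be a graph of order $n$. A vertex is \emph{heavy} if its degree is at
least $n/2$. Two vertices with degree sum at least $n$ form an
\emph{$o$-heavy pair} if they are nonadjacent, and an \emph{$a$-heavy pair}
otherwise. The graph $G$ is \emph{$S$-$o$-heavy} if each induced copy of $S$
contains an $o$-heavy pair of $G$, and \emph{$\{R,S\}$-$o$-heavy} if it is
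both $R$-$o$-heavy and $S$-$o$-heavy.

The \emph{claw} is $K_{1,3}$. Attaching disjoint paths of lengths $i,j,k$ to
the three vertices of a triangle gives the graph $N_{i,j,k}$. We write
$Z_i=N_{i,0,0}$, $B=N_{1,1,0}$, $W=N_{2,1,0}$ and $N=N_{1,1,1}$ (the
\emph{net}), and we put
\[
\mathcal S=\{P_4,P_5,C_3,Z_1,Z_2,B,N,W\}.
\]
This list comes from the following analogue of Bedrossian's
theorem~\cite{Bed} on forbidden pairs.

\begin{theorem}[Li et al.~\cite{LRWZ}]
Suppose that $R,S\ne P_3$ are connected and have at least three vertices. All
2-connected $\{R,S\}$-$o$-heavy graphs are hamiltonian precisely when one of
$R,S$ is the claw and the other belongs to $\mathcal S$.
\end{theorem}

For forbidden pairs, Ryj\'a\v{c}ek~\cite{Ry02} explained Bedrossian's list by
means of his closure~\cite{Ry97}: the closures in question have no induced
net, and from order 10 on they fall into two explicit classes $\C_1^N$ and
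$\C_2^N$. \v{C}ada~\cite{Cada} introduced a closure $\clc(G)$ for
claw-$o$-heavy graphs, and Shang et al.\ used it to obtain the corresponding
result for heavy pairs. The terms in its statement are defined in
Sections~\ref{heavy} and~\ref{structure}.

\begin{theorem}[Shang et al.~\cite{SBZL}]\label{main}
Let $S\in\mathcal S$, and let $G$ be a 2-connected $\{K_{1,3},S\}$-$o$-heavy
graph of order $n$. Then:\\
(1) $\clc(G)$ is claw-free and $N$-$pq$-heavy, and it is $N$-$p$-heavy if
$S\ne W$;\\
(2) if $n\ge10$, then $\clc(G)$ belongs to
\[
\C^{PQ}=\C_1^N\cup\C_2^N\cup\C_1^{NP}\cup\C_2^{NP}\cup\C_1^{NPQ}\cup\C_2^{NPQ},
\]
and for $S\ne W$ it belongs to the union $\C^P$ of the first four classes.
\end{theorem}

In~\cite{SBZL}, part (2) is deduced from Theorems 5.1 and 5.2 of that paper.
These assert that, from order 10 on, $\C^P$ and $\C^{PQ}$ consist exactly of
the 2-connected, $c$-closed, claw-free graphs that are $N$-$p$-heavy and
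$N$-$pq$-heavy, respectively. Both assertions fail in both directions, so they
cannot be proved as they stand (see Theorem~\ref{compare} and
Remark~\ref{converse}). We prove Theorem~\ref{main} in full, and we replace
the two assertions by an exact characterization (Theorem~\ref{char}).

The proof in~\cite{SBZL}, the only one we know of, relies on a stability lemma
of Li and Ning~\cite{LN} and on Ryj\'a\v{c}ek's classification. We need
neither. We write the closure as the line graph of a triangle-free graph $H$
and use two elementary facts. First, any four vertices of $H$ have degree sum
at most $n+3$. This locates the heavy pairs and lets one argument serve for
all $S\in\mathcal S$. Second, Hall's theorem shows that once the leaves and
duplicated vertices of degree 2 are removed from $H$, all vertices but one
have degree at most 3. The whole structure, including the net-free case, can
then be read off.

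Some ingredients are not new. Lemma~\ref{region} is due to Ning, Zhang and
Li~\cite{NZL} (see also~\cite{LN}), and we include a short proof. The opening
step of Section~\ref{proofs}, the configuration reached there and several of
the copies of $W$ and $Z_2$ used on the way come from~\cite{SBZL}. Chiba and
Fujisawa~\cite{CF} also treat nets of a closure as subdivided claws of its
preimage. Allred and Ellingham~\cite{AE} determined all graphs without a
subdivided claw by analysing a longest path, and our chains correspond to
their triangle-free strands and necklaces.

Section~\ref{pre} collects the tools. We state a sharper form of
Theorem~\ref{main}(1) in Section~\ref{heavy} and prove it in
Section~\ref{proofs}. Section~\ref{structure} contains the characterization
and the proof of Theorem~\ref{main}(2).

\section{Some preliminaries}\label{pre}

\subsection{The closure and its preimage}

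Let $z$ be a vertex of a claw-$o$-heavy graph $G$. Let $F_z$ be the graph on
$N(z)$ in which two vertices are joined if they are adjacent in $G$ or form an
$o$-heavy pair of $G$. The vertex $z$ is \emph{$c$-eligible} if $N(z)$ is not
a clique of $G$ and either\\
(i) $F_z$ is connected; or\\
(ii) $F_z$ consists of two disjoint cliques, and $z$ forms an $o$-heavy pair
with a vertex that has a neighbor in each of them.\\
To \emph{complete} $z$ is to turn $N(z)$ into a clique. Completing
$c$-eligible vertices until none is left produces the \emph{$c$-closure}
$\clc(G)$, and $G$ is \emph{$c$-closed} if it has no $c$-eligible
vertex.\footnote{This is the definition in~\cite{LN}. The wording
in~\cite{SBZL} asks that $F_z$ be non-complete. Read literally, it would make
the diamond $c$-closed, contrary to Theorem~\ref{cada}.}

\begin{theorem}[\v{C}ada~\cite{Cada}]\label{cada}
Completing a $c$-eligible vertex of a claw-$o$-heavy graph $G$ yields a
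claw-$o$-heavy graph. The graph $\clc(G)$ is well defined, and it is the line
graph of a triangle-free graph.
\end{theorem}

From now on $H$ is a triangle-free graph with $n$ edges and no isolated
vertices. We denote degrees in $L(H)$ by $d'$, so that
\[
d'(xy)=d_H(x)+d_H(y)-2 .
\]
An edge of $H$ is \emph{heavy} if it is a heavy vertex of $L(H)$. Let $E(x)$
be the set of edges at $x$. Edges that pairwise meet lie in a common set
$E(x)$. A \emph{leaf} is a vertex of degree 1, and $xy$ is a \emph{pendant
edge at $x$} if $y$ is a leaf. For $n\ge3$, the graph $L(H)$ is 2-connected if
and only if $H$ is connected and all its cut edges are pendant.

A \emph{spider} with \emph{center} $o$ is a subgraph of $H$, not necessarily
induced, with seven vertices $o,x_i,y_i$ and the six edges
\[
a_i=ox_i,\qquad b_i=x_iy_i\qquad(i=1,2,3).
\]
The induced nets of $L(H)$ are exactly the line graphs of the spiders. We
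identify a spider with its edge set.

\subsection{Three lemmas}

A cycle of $H$ is \emph{dominating} if it contains an end of every edge. We
call a vertex $x$ of $H$ \emph{strong} if $E(x)$ contains an $a$-heavy pair of
$L(H)$. In the next lemma, the absence of $o$-heavy pairs from a $c$-closed
graph is known from~\cite{Cada}, and the 4-cycle is implicit
in~\cite[Lemma~2.5]{LNP}.

\begin{lemma}\label{count}
The following are equivalent: $L(H)$ is $c$-closed; $L(H)$ has no $o$-heavy
pair; $H$ has no dominating 4-cycle. If they hold and $x$ is strong, then
$d_H(x)>d_H(w)$ for every vertex $w\ne x$ not adjacent to $x$. In particular,
any two strong vertices are adjacent.
\end{lemma}

\begin{proof}
The degree sum of four vertices of $H$ is the number of edges meeting them
plus the number of edges they span. Hence it is at most $n+4$, with equality
exactly when they span a dominating 4-cycle. Thus the $o$-heavy pairs of
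$L(H)$ are the pairs of opposite edges of dominating 4-cycles.

In $L(H)$, every neighborhood is a clique or the union of two cliques with no
edge between them. So if there is no $o$-heavy pair, no vertex is
$c$-eligible. Conversely, an edge on a dominating 4-cycle is $c$-eligible by
(i), because its two neighbors on the cycle form an $o$-heavy pair.

Finally, if $xy,xz$ form an $a$-heavy pair, then $w\notin\{x,y,z\}$ and
\[
2d_H(x)+d_H(y)+d_H(z)\ge n+4>d_H(w)+d_H(x)+d_H(y)+d_H(z).\qedhere
\]
\end{proof}

\begin{lemma}[Ning et al.~\cite{NZL}]\label{region}
Let $G$ be claw-$o$-heavy with $\clc(G)=L(H)$. Any two distinct $e,f\in E(x)$
are joined by a path of $G$ whose inner vertices are pendant edges at $x$. In
particular, $e$ is adjacent in $G$ to $f$ or to a pendant edge at $x$.
\end{lemma}

\begin{proof}
A vertex is simplicial if its neighborhood is a clique. Completing $z$ makes
$z$ simplicial. It also keeps a simplicial vertex $w$ simplicial: the closed
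neighborhood of $w$ is unchanged if $w\notin N(z)$, and becomes that of $z$
otherwise. Each added edge joins two neighbors of the completed vertex. By
induction, $e$ and $f$ are therefore joined by a path of $G$ whose inner
vertices are simplicial in $L(H)$. Adjacent simplicial vertices have the same
closed neighborhood, so every inner vertex meets both $e$ and $f$. It thus
lies in $E(x)$ and, being simplicial, is pendant at $x$.
\end{proof}

Two vertices of degree 2 with the same neighbors are \emph{twins} of each
other.

\begin{lemma}\label{hall}
Let $H$ be connected with $n\ge10$, and let $x_1,x_2,x_3$ be distinct
neighbors of a vertex $v$. Suppose that none of them is a leaf and no two are
twins of each other. Then $vx_1,vx_2,vx_3$ extend to a spider with center $v$,
or some $x_i$ has degree 3 and is the center of a spider.
\end{lemma}

\begin{proof}
The sets $A_i=N_H(x_i)\setminus\{v\}$ are nonempty and avoid $x_1,x_2,x_3$,
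and any two of them together have at least two elements. If their union has at
least three elements, then by Hall's theorem~\cite{Hall} they have distinct
representatives, and these complete a spider with center $v$.

Otherwise we may assume that $A_1=A_2\cup A_3=\{y,z\}$, with $y\in A_2$ and
$z\in A_3$. So $N_H(x_1)=\{y,v,z\}$, and $yx_2vx_3z$ is a path. A
triangle-free graph on six vertices has at most nine edges, so some edge $e$
leaves the set $\{x_1,x_2,x_3,y,v,z\}$. It does so at $y$, $v$ or $z$.
Deleting that vertex from the path leaves a perfect matching. This matching,
the edge $e$ and the three edges at $x_1$ form a spider with center $x_1$.
\end{proof}

\section{Nets in the closure}\label{heavy}

Consider an induced net of a graph, with triangle $a_1a_2a_3$ and edges
$a_ib_i$. Following~\cite{SBZL}, we call it \emph{$p$-heavy} if two of the
$a_i$ form an $a$-heavy pair. We call it \emph{$q$-heavy} if the indices can
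be chosen so that $a_1$ and $b_1$ are heavy and, for $j=2,3$, the vertex $a_j$
has degree 3, the vertex $b_j$ has degree 2, and the second neighbor $c_j$ of
$b_j$ is heavy. A graph is \emph{$N$-$p$-heavy} if all its induced nets are
$p$-heavy, and \emph{$N$-$pq$-heavy} if each of them is $p$-heavy or
$q$-heavy. A spider of $H$ is $p$-heavy or $q$-heavy if the corresponding net
of $L(H)$ is.

Since line graphs are claw-free, the following result implies
Theorem~\ref{main}(1). The additional case $d_H(o)=3$ will be needed for
part~(2).

\begin{theorem}\label{nets}
Let $S\in\mathcal S$, let $G$ be a 2-connected $\{K_{1,3},S\}$-$o$-heavy graph
with $\clc(G)=L(H)$, and let $Y$ be a spider of $H$ with center $o$. If $Y$ is
not $p$-heavy, or if $d_H(o)=3$, then $S=W$ and $Y$ is $q$-heavy.
\end{theorem}

\section{Proof of Theorem~\ref{nets}}\label{proofs}

The vertices of $G$ are the edges of $H$. When applied to them, the words
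\emph{adjacent}, \emph{neighbor}, \emph{induce} and \emph{$o$-heavy}, and the
degree $d$, refer to $G$. Adjacency in $L(H)$ is expressed by \emph{meet}.

Since $d\le d'$, Lemma~\ref{count} shows that the two members of an $o$-heavy
pair meet in a strong vertex. Call a set \emph{light} if it contains no
$o$-heavy pair, and \emph{unchanged} if any two of its members that meet are
adjacent. Unchanged sets are light, and a light set induces neither a claw
nor~$S$.

Label $Y$ so that $d_H(x_1)\ge d_H(x_2),d_H(x_3)$. By Lemma~\ref{count},
neither $x_2$ nor $x_3$ is strong. If $b_i$ is not adjacent to $a_i$, we use
Lemma~\ref{region} to replace it by a pendant edge at $x_i$ that is. Let $I$
be the set of pendant edges at $o$.

\begin{claim}\label{c1}
The set $I\cup Y$ is light, $Y$ is unchanged, and $S\in\{P_5,Z_2,W\}$.
\end{claim}

\begin{proof}
In $I\cup Y$, the edge $b_i$ meets only $a_i$. So an $o$-heavy pair in this
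set lies in $I\cup\{a_1,a_2,a_3\}$. As $d'(e)\le d'(a_i)$ for $e\in I$, such a
pair makes $Y$ $p$-heavy. It also forces $d_H(o)>3$, for if $I=\emptyset$ then
the $a_i$ are pairwise adjacent by Lemma~\ref{region}. Hence $I\cup Y$ is
light.

Thus $F=G[I\cup Y]$ is claw-free. It is connected by Lemma~\ref{region}, and
each $b_i$ has degree 1 in it. In $F$, take a shortest path $P$ from $b_1$ to
$b_2$, and a shortest path $Q$ from $b_3$ to a vertex $z$ with a neighbor on
$P$. The neighbors of $z$ on $P$ are inner vertices of $P$, so there are at
least two of them, by claw-freeness. Hence $z\ne b_3$. The predecessor of $z$
on $Q$ has no neighbor on $P$, so the neighbors of $z$ on $P$ are pairwise
adjacent. Therefore $P\cup Q$ induces some $N_{i,j,k}$ with $i,j,k\ge1$, which
contains all of $Y$.

Every member of $\mathcal S$ is an induced subgraph of $N_{2,1,1}$, so
$i=j=k=1$. Thus $Y$ induces a net and is unchanged. Since the net contains
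$P_4,C_3,Z_1,B$ and $N$ as induced subgraphs, $S$ is none of these.
\end{proof}

As $P_5$ and $Z_2$ are induced subgraphs of $W$, no light set induces $W$. The
next claim holds for every unchanged spider with the same edges $a_1,a_2,a_3$.

\begin{claim}\label{c2}
For every $j$, we have $N_H(y_j)\subseteq\{x_j,x_1\}$. If $j\ne1$ and
$c_j=x_1y_j$ is an edge of $H$, then $c_j$ is adjacent to $b_j$, and either
$\{c_j,a_1\}$ is $o$-heavy, or $c_j$ is adjacent to $a_1$ and $\{c_j,b_1\}$ is
$o$-heavy.
\end{claim}

\begin{proof}
Let $c=y_jw$ be a neighbor of $b_j$ at $y_j$. Then $w\notin\{o,x_j\}$. Name
the other two indices $i,k$ so that $w\notin\{x_k,y_k\}$. Then $c$ meets none
of $a_j,a_k,b_k$.

If $c$ is not adjacent to $a_i$, then $\{a_1,a_2,a_3,b_j,b_k,c\}$ induces $W$,
and its $o$-heavy pair can only be $\{c,a_i\}$. Suppose that $c$ is adjacent
to $a_i$. Then it is not adjacent to $b_i$, since otherwise
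$\{c,a_i,b_i,b_j,a_k,b_k\}$ is unchanged and induces $W$. So
$\{a_i,a_k,b_i,c\}$ induces a claw, whose $o$-heavy pair can only be
$\{c,b_i\}$. In both cases $w=x_i$ and this vertex is strong, so $i=1$.

In particular, no pendant edge at $y_j$ is a neighbor of $b_j$. By
Lemma~\ref{region}, the argument thus applies to every edge $c\ne b_j$ at
$y_j$.
\end{proof}

\begin{claim}\label{c3}
For $j=2,3$, we have $N_H(x_j)=\{o,y_j\}$ and $N_H(y_j)=\{x_j,x_1\}$.
\end{claim}

\begin{proof}
By symmetry, let $j=2$. By Claim~\ref{c2} and triangle-freeness, no edge at
$x_2$ meets $b_1$ or $b_3$, and only $a_2$ meets $a_1$ or $a_3$. Recall that
$E(x_2)$ is light. An induced path $a_2ef$ in $G[E(x_2)]$ would form a light
$W$ with $a_1,a_3,b_3$. As $G[E(x_2)]$ is connected, $a_2$ is thus adjacent to
all other edges at $x_2$. Two nonadjacent ones would form a light claw with
$a_2,a_1$. So $E(x_2)$ is a clique of $G$.

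Since $a_2$ is not a cut edge of $H$, the vertex $x_2$ has a neighbor other
than $o$ that is not a leaf. We take it as $y_2$, and the spider remains
unchanged. By Claim~\ref{c2}, $N_H(y_2)=\{x_2,x_1\}$. A third edge $e$ at
$x_2$ would give the unchanged set $\{e,a_2,b_2,c_2,a_3,b_3\}$, which induces
$W$.
\end{proof}

\begin{claim}\label{c4}
We have $d_H(o)=3$, and every edge at $x_1$ is heavy.
\end{claim}

\begin{proof}
Suppose that $d_H(o)>3$. Then some fourth edge $e$ at $o$ is adjacent to $a_2$
and $a_3$. Indeed, if $I=\emptyset$, then $E(o)$ is a clique of $G$. Otherwise
Lemma~\ref{region} gives a neighbor $e\in I$ of $a_1$, and the light set
$\{a_1,b_1,e,a_j\}$ does not induce a claw for $j=2,3$. Now
$\{e,a_2,a_3,b_2,b_3,c_2\}$ is unchanged and induces $W$, a contradiction.

Put $m=d_H(x_1)$. Then $d'(a_1)=m+1$, $d'(c_j)=m$ and $d'(b_1)=m-1$. If
$\{c_j,b_1\}$ is $o$-heavy for some $j$, then both its members have degree at
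most $m-1$ in $G$. Otherwise $\{c_2,a_1\}$ and $\{c_3,a_1\}$ are both
$o$-heavy, so $d(a_1)\le m-1$ and $d(c_2)\le m-1$. Either way $n\le2(m-1)$,
while $d'(e)\ge m-1$ for all $e\in E(x_1)$.
\end{proof}

By Claims~\ref{c3} and~\ref{c4}, every spider containing $a_1,a_2,a_3$ is
$q$-heavy, and this includes the original one. The unchanged path
$c_2b_2a_2a_3b_3$ shows that $S\ne P_5$. It remains to exclude $S=Z_2$.

Suppose that $S=Z_2$, and put $T=\{a_1,c_2,c_3\}$. A triangle of $G[E(x_1)]$
containing exactly one of $a_1,c_j$ would form an unchanged $Z_2$ with
$a_j,b_j$. So no triangle of $G[E(x_1)]$ other than $T$ has a vertex in $T$.

Let $\{c_2,f\}$, with $f\in\{a_1,b_1\}$, be the $o$-heavy pair from
Claim~\ref{c2}. None of $c_2,f,b_3$ is a neighbor of $c_2$ or $f$. Hence $c_2$
and $f$ have at least three common neighbors, all in $E(x_1)$. Choose two of
them, $g$ and $h$, different from $c_3$, taking $h=a_1$ if $f=b_1$. Each of
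the edges $c_2g$ and $fh$ of $G$ has exactly one end in $T$, and so lies in no
triangle. As $b_3$ is adjacent to none of their ends,
\[
d(c_2)+d(g)<n\qquad\text{and}\qquad d(f)+d(h)<n .
\]
Since $d(c_2)+d(f)\ge n$, it follows that $d(g)+d(h)<n$. Also $g$ and $h$ are
nonadjacent, because $c_2g$ lies in no triangle, and neither of them meets
$b_2$. So $\{c_2,b_2,g,h\}$ is light and induces a claw, a contradiction. \qed

\section{The structure of $c$-closed graphs}\label{structure}

We first describe the preimages that occur.

\begin{construction}
A \emph{link} between two vertices is either an edge or a \emph{bundle} of at
least two paths of length 2 through new vertices. A \emph{chain} from $v_0$ to
$v_\ell$, where $\ell\ge1$, has \emph{hubs} $v_0,\dots,v_\ell$, which are
distinct except that $v_0=v_\ell$ is allowed. Consecutive hubs are joined by a
link, and any number of pendant edges may be attached at the hubs. The chain
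is a \emph{tail} at $v_0$ if $v_0\ne v_\ell$ and all its links are bundles. It
is a \emph{loop} at $v_0$ if $v_0=v_\ell$ and $\ell\ge3$.
\end{construction}

\begin{construction}
A \emph{fork} at $u$ with \emph{apex} $v$ consists of the edge $uv$, a chain
from $v$ to $u$, and either a second such chain or a tail at $v$, these parts
being otherwise disjoint. A \emph{domino} is a fork consisting only of $uv$
and two paths of length 3. A \emph{bouquet} with \emph{root} $u$ is a
triangle-free union of pendant edges, tails, loops and forks at $u$, any two
of which share only $u$.
\end{construction}

\begin{construction}
A \emph{kite} is obtained from a 4-cycle $orr's$ by adding a vertex $t$, the
edge $ot$, at least one path of length 2 from $t$ to $s$ through a new vertex,
and any number of pendant edges at $s$ and $t$. A kite $H$ with $n$ edges
satisfies $d_H(s)+d_H(t)=n-2$. Let $\Ex$ be the class of line graphs of kites
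with $d_H(t)\ge n/2$. As $d_H(s)\ge3$, these graphs have order at least 10.
\end{construction}

Next we recall the classes in Theorem~\ref{main}. The class $\C_1^N$ consists
of the line graphs of stars and tails, and $\C_2^N$ of the line graphs of
triangle-free loops. (In~\cite{Ry02,SBZL} they are described by the cliques
$E(v_i)$. A bundle becomes a matching between two cliques, and a single edge
becomes a common vertex.) The class $\C_3^{NQ}$ consists of the line graphs of
dominoes at $u$ with at least one pendant edge added at $u$.

\begin{construction}[Shang et al.~\cite{SBZL}]
Let $K$ be a clique of a graph $G$ of order $n$. For the two classes below
with subscript 2, let $K'$ be a maximal clique with $K\cap K'=\{u_0\}$; for
the other two, let $K'=\emptyset$. The vertex set $F$ of a component of
$G-(K\cup K')$ has
\begin{itemize}
\item \emph{type 1, 2 or 3} if $N(F)\subseteq K$ and $G[F\cup K]$ lies in
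$\C_1^N$, $\C_2^N$ or $\C_3^{NQ}$, respectively;
\item \emph{type 4} if $N(F)\subseteq K'$ and $G[F\cup K']\in\C_1^N$;
\item \emph{type 5} if $F$ has neighbors in both $K$ and $K'$, and
$G[F\cup K\cup K']\in\C_2^N$.
\end{itemize}
For $\C_1^{NP}$ and $\C_2^{NP}$, the clique $K$ must be maximal and contain
all heavy vertices. For $\C_1^{NPQ}$ and $\C_2^{NPQ}$, we require
$|K|\ge n/2$. The remaining conditions, which we phrase in terms of nets, are
as follows.
\begin{itemize}
\item $\C_1^{NP}$: all components have type 1 or 2; there are at least three,
or there are two and one has type 2; induced nets with their triangle in $K$
are $p$-heavy.
\item $\C_2^{NP}$: two components have types 5 and 4, or 5 and 5, and the
others have type 1 or 2; induced nets whose triangle contains $u_0$ are
$p$-heavy.
\item $\C_1^{NPQ}$: all components have type 1, 2 or 3, and type 3 occurs.
\item $\C_2^{NPQ}$: two components have types 5 and 4, or 5 and 5, the others
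have type 1, 2 or 3, and type 3 occurs; induced nets whose triangle lies in
$K'$ and contains $u_0$ are $p$-heavy.
\end{itemize}
\end{construction}

Here is the corrected characterization.

\begin{theorem}\label{char}
A graph $G$ of order $n\ge10$ is 2-connected, $c$-closed, claw-free and
$N$-$pq$-heavy if and only if $G=L(H)$ for a bouquet $H$ that has no
dominating 4-cycle and satisfies one of the following:
\begin{itemize}
\item[(P)] $H$ has at most one fork, and all spiders centered at the root or
at the apex are $p$-heavy;
\item[(Q)] $H$ has a domino, all edges at the root are heavy, at most one fork
is not a domino, and all spiders centered at the apex of such a fork are
$p$-heavy.
\end{itemize}
The same equivalence holds for $N$-$p$-heavy graphs with (P) alone. In both
statements, unless $G\in\Ex$, the root can be chosen to be an end of every
heavy edge and not a leaf.
\end{theorem}

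The list in~\cite{SBZL} misses exactly the class $\Ex$.

\begin{theorem}\label{compare}
Let $G$ be a 2-connected, $c$-closed, claw-free and $N$-$pq$-heavy graph of
order $n\ge10$ with $G\notin\Ex$. Then $G\in\C^{PQ}$, and $G\in\C^P$ if $G$ is
$N$-$p$-heavy. On the other hand, every graph in $\Ex$ is 2-connected,
$c$-closed, claw-free and $N$-$p$-heavy, but lies outside $\C^{PQ}$.
\end{theorem}

\begin{remark}\label{converse}
Membership in $\C^P$ or $\C^{PQ}$ is not sufficient either. Two cliques of
equal size joined by a perfect matching form a graph in $\C_1^N$ that has
$o$-heavy pairs, and so is not $c$-closed. Assuming $c$-closedness does not
help for $\C^{PQ}$. The bouquet made of two dominoes and two pendant edges has
a $c$-closed line graph of order 16 in $\C_1^{NPQ}$. In a spider centered at
an apex and with $b_1$ pendant, the edges $a_1,a_2,a_3,b_1$ have degrees
$9,3,3,7$, so this spider is neither $p$-heavy nor $q$-heavy.
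\end{remark}

Before proving the two theorems, we deduce the rest of Theorem~\ref{main}.

\subsection*{Proof of Theorem~\ref{main}(2).}

By part (1) and Theorem~\ref{compare}, it suffices to show that
$\clc(G)\notin\Ex$. A kite with $d_H(t)\ge n/2\ge5$ has a spider with center
$o$, and $d_H(o)=3$. This spider is not $q$-heavy, since $d'(os)$ and $d'(ot)$
both exceed 3. So Theorem~\ref{nets} excludes these kites. \qed

\subsection*{Proof of Theorem~\ref{char}.}

Let $H$ be a bouquet as in the statement. Its cut edges are pendant, so $L(H)$
is 2-connected. It is also claw-free, and $c$-closed by Lemma~\ref{count}. The
center of a spider has three neighbors that are not leaves and no two of which
are twins of each other. So it is the root or an apex. Under (P), all spiders
are thus $p$-heavy. Under (Q), spiders centered at the root are $p$-heavy,
those centered at the apex of a domino are $q$-heavy, and the others are
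$p$-heavy by assumption. This proves sufficiency.

For necessity, Theorem~\ref{cada} and Lemma~\ref{count} give $G=L(H)$, where
$H$ is connected and triangle-free, has no dominating 4-cycle, and has only
pendant cut edges. We distinguish two cases.

\medskip\noindent
{\bf Case 1.} Some $p$-heavy spider has a center $o$ of degree 3.

\smallskip
Let $os,ot$ be its $a$-heavy pair, and let $orr'$ be its third leg. Then
$d_H(s)+d_H(t)\ge n-2$. As $s$ and $t$ are nonadjacent, every edge other than
$or$ and $rr'$ has an end in $\{s,t\}$. The vertex $r$ is adjacent to neither
$s$ nor $t$. Since $or$ is not a cut edge, $r'$ is adjacent to one of them,
say to $s$. It is not adjacent to $t$, or else $osr't$ is a dominating
4-cycle. Since $ot$ is not a cut edge, $s$ and $t$ have a common neighbor
other than $o$. Hence $H$ is a kite.

A kite is a bouquet with a single fork, in which either end of $os$ may serve
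as the root and the other as the apex. It satisfies (P). Indeed,
$d'(os)+d'(ot)=n$, and $s$ is not the center of a spider, because only $r$ and
$t$ are at distance 2 from it.

Suppose that $G\notin\Ex$, so that $d_H(t)<n/2$. Then all heavy edges lie in
$E(s)\cup\{ot\}$. If $ot$ is not heavy, we take $s$ as the root. If it is,
then $d_H(s)=n-2-d_H(t)\le n/2-1$. So no edge at $s$ other than $os$ is heavy,
and we take $o$ as the root.

\medskip\noindent
{\bf Case 2.} No spider with a center of degree 3 is $p$-heavy.

\smallskip
Call a vertex \emph{minor} if it is a leaf or has a twin. No two minor
vertices are adjacent, since otherwise $H$ is $K_2$ or $C_4$. Heavy edges
pairwise meet by Lemma~\ref{count}, so some vertex $u$ is an end of all of
them. If $u$ is a leaf, then its neighbor has this property too. If $u$ has a
twin, then no edge is heavy, as each edge at $u$ has a copy of the same degree
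avoiding $u$. So we may assume that $u$ is not minor.

Consider a $q$-heavy spider, labeled as in the definition. Its center has
degree 3, and $x_2,x_3,y_2,y_3$ have degree 2. The edges $a_1,b_1,c_2,c_3$ are
heavy, so $x_1=u$ and $c_j=uy_j$. Hence
\begin{equation}\label{dom}
\text{the center of a $q$-heavy spider is the apex of a domino at $u$,}
\end{equation}
and no further edge meets this domino except at $u$.

Let $H^*$ be obtained from $H$ by deleting all leaves and all but one vertex
of each class of twins. Replacing twins by their retained representatives
turns walks of $H$ without leaves into walks of $H^*$. Thus $H^*$ is
connected. Moreover, every edge of $H^*$ lies on a cycle of $H$. If neither of
its ends is minor, this cycle becomes a closed walk of $H^*$ using the edge
exactly once. Hence
\begin{equation}\label{cut}
\text{every cut edge of $H^*$ has a minor end.}
\end{equation}

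\begin{claim}\label{c5}
Every vertex $v\ne u$ of degree at least 3 in $H^*$ has degree exactly 3 in
$H^*$ and is adjacent to $u$. With at most one exception, these vertices are
apexes of dominoes. All spiders centered at the exceptional vertex are
$p$-heavy.
\end{claim}

\begin{proof}
Suppose that $v$ is not the apex of a domino. By (\ref{dom}), all spiders with
center $v$ are $p$-heavy. No neighbor of $v$ is a center of degree 3, for it
would be the apex of a domino, whose neighbors other than $u$ have degree 2.
So by Lemma~\ref{hall}, any three edges of $H^*$ at $v$ extend to a $p$-heavy
spider. One of the three is then heavy, and it can only be $uv$. Hence $v$ has
degree 3 in $H^*$, is adjacent to $u$, and is strong. By Lemma~\ref{count},
two such vertices would form a triangle with $u$.
\end{proof}

Let $C$ be a component of $H^*-u$, and let $C^+$ be the subgraph of $H^*$
induced by $C$ and $u$. By Claim~\ref{c5}, at most one vertex of $C$ has
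degree 3 in $H^*$. If there is none, then $C^+$ is a path starting at $u$ or a
cycle through $u$. If $v$ is such a vertex, follow its two edges other than
$uv$ through vertices of degree 2 in $C$, until $u$, $v$ or a vertex of degree
1 is reached. By (\ref{cut}), $uv$ is not a cut edge. So one of the two routes
ends at $u$, and the other ends at $u$ or at a vertex of degree 1. Together
with $uv$, they make up $C^+$.

Now restore the deleted vertices. Each retained twin has degree 2 in $H^*$ and
gives rise to a bundle, and the leaves return to vertices that are not minor.
So the above paths and cycles become chains, whose hubs are their non-minor
vertices. A path ending at a vertex of degree 1 consists of cut edges, and
becomes a tail by (\ref{cut}). A cycle becomes a loop: with only two hubs, it
would be a 4-cycle containing two retained twins from the same class. Thus $H$
is a bouquet with root $u$, and at most one of its forks is not a domino.

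If all spiders are $p$-heavy, then $H$ has no domino by the assumption of this
case, and (P) holds. Otherwise $H$ has a domino by (\ref{dom}). Every edge at
$u$ outside this domino extends to a spider centered at its apex. These
spiders are not $p$-heavy, so they are $q$-heavy. Hence all edges at $u$ are
heavy, and (Q) holds.

Strictly, the last step uses that a domino in $H$ yields at least one spider
at its apex, that is, that $d_H(u)\ge4$. When a $q$-heavy spider exists, this
is clear. When all spiders are $p$-heavy, (\ref{dom}) is never invoked with a
$q$-heavy spider, as its center would have degree 3. The proof of
Claim~\ref{c5} then applies to every $v\ne u$ of degree at least 3 in $H^*$,
and shows directly that there is at most one fork and that it is not a domino.
\qed

\subsection*{Proof of Theorem~\ref{compare}.}

Let $G\notin\Ex$. Take $H$ and its root $u$ from Theorem~\ref{char}, with (P)
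holding if $G$ is $N$-$p$-heavy. Then $K=E(u)$ is a maximal clique containing
all heavy vertices of $G$. The tails and loops at $u$ give components of types
1 and 2. If $H$ has a fork under (P), or a fork other than a domino under (Q),
let $v$ be its apex and put $K'=E(v)$. Each of its chains from $v$ to $u$
closes up with $uv$ to a loop and gives a component of type 5. A tail at $v$
gives one of type 4.

Suppose that (P) holds. If there is a fork, then $G\in\C_2^{NP}$. If $H$
consists of pendant edges and either at most two tails or a single loop, then
$G\in\C_1^N\cup\C_2^N$. Otherwise $G\in\C_1^{NP}$.

Suppose that (Q) holds. A domino contains a heavy edge $uy$ with $d_H(y)=2$,
so $|K|=d'(uy)\ge n/2$. The dominoes give components of type 3. Hence
$G\in\C_1^{NPQ}\cup\C_2^{NPQ}$.

Finally, let $G=L(H)\in\Ex$, where $H$ is a kite with $d_H(t)\ge n/2$. The
cycle $orr's$ misses an edge at $t$, and every other 4-cycle misses $rr'$. We
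saw in Case 1 that kites satisfy (P). So $G$ has the four stated properties by
Theorem~\ref{char}.

Since $H$ has a spider, $G\notin\C_1^N\cup\C_2^N$. At least two edges at $t$
are heavy, so for $\C_1^{NP}$ and $\C_2^{NP}$ we would have $K=E(t)$. Then
$K'$ is empty or equals $E(w)$ for a common neighbor $w$ of $s$ and $t$. In
each case $G-(K\cup K')$ is connected, whereas both classes require two
components. For the last two classes, $|K|\ge n/2$ forces $K\subseteq E(t)$. A
component of type 3 would then yield a domino at $t$ as a subgraph of $H$. Its
apex would be $o$, the only neighbor of $t$ of degree at least 3, and one of
its paths would be $orr't$. But $r't$ is not an edge. Hence
$G\notin\C^{PQ}$. \qed

\end{document}
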